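\documentclass[twoside,leqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\medskip\noindent{\bf Proof.}\;}{\null\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\supp}{\mathrm{supp}\,}

\title{A short route to the hyperbolic wavelet characterization of anisotropic Besov-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sch\"afer, Ullrich and Vedel proved that one tensor-product wavelet basis characterizes the anisotropic Sobolev spaces $W^{s,\alpha}_p(\R^d)$, $1<p<\infty$, for different anisotropies $\alpha$ at once. They obtained this by characterizing a scale of hyperbolic Besov and Triebel-Lizorkin spaces and comparing it with the classical scale.

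We give a shorter proof of these results, with the same parameter ranges and the same assumptions on the wavelets. Analysis and synthesis both follow from one pointwise estimate, which holds for band-limited functions and for step functions alike. The Haar system requires only one more application of H\"older's inequality. No Peetre maximal functions, vector-valued multiplier theorems or dual function spaces are used.
\end{abstract}

\noindent{\bf Keywords:} Hyperbolic wavelets, Haar system, anisotropic Sobolev spaces, Besov and Triebel-Lizorkin spaces.\\
{\bf Mathematics Subject Classification:} 42C40, 46E35, 42B25.

\section{Introduction}

A function of several variables may have a different smoothness in each coordinate direction. Anisotropic wavelet bases describe such functions well \cite{Tr06}, but they must be built for the anisotropy at hand. The hyperbolic basis consists of all tensor products $\psi_{j,k}=\psi_{j_1,k_1}\otimes\cdots\otimes\psi_{j_d,k_d}$ of univariate wavelets and involves no such choice. It is the standard tool for dominating mixed smoothness \cite{Vy06}. It also describes classical Sobolev spaces of Hilbert type, and anisotropic Besov spaces up to logarithmic corrections, see \cite{GK09,ACJRV}.

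The main theorem of Sch\"afer, Ullrich and Vedel \cite{SUV} states that, for $1<p<\infty$ and $s\in\R$, a sufficiently regular hyperbolic basis is unconditional in $W^{s,\alpha}_p(\R^d)$ and
\begin{equation}\label{main}
\|f\|_{W^{s,\alpha}_p}\asymp\Big\|\Big(\sum_{j,k}2^{2s\|j/\alpha\|_\infty}\,\big|2^{|j|}\langle f,\psi_{j,k}\rangle\big|^2\chi_{j,k}\Big)^{1/2}\Big\|_p\,.
\end{equation}
Here $\chi_{j,k}$ is the characteristic function of the dyadic rectangle belonging to $\psi_{j,k}$. The result has two components. One is a wavelet characterization of hyperbolic spaces $\tA^{s,\alpha}_{p,q}$, $A\in\{B,F\}$, including $p,q\le1$, together with a Haar version. The other is the identity $\tF^{s,\alpha}_{p,2}=W^{s,\alpha}_p$, which for $d\geq2$ is the only coincidence between the hyperbolic and the classical scale. These results underlie later work on hybrid smoothness \cite{BHW,HvR}. Wavelet characterizations of matrix-weighted multi-parameter spaces are developed in \cite{BCHYY}.

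We reprove \eqref{main} and both of its components in full. The proof is simpler in four respects.
\begin{itemize}
\item Analysis and synthesis reduce to the same convolution, which is estimated in a few lines in Lemma~\ref{key}. This replaces both the discrete maximal lemma \cite[Prop.~4.1]{SUV} and the Peetre maximal inequality.
\item Convergence of the wavelet series is obtained by changing the signs of the coefficients, and the reconstruction formula by Fubini's theorem. No auxiliary spaces of mixed smoothness appear.
\item The Haar system is covered by the same proof. The local means and the duality theory of \cite[Sect.~5]{SUV} are replaced by H\"older's inequality.
\item The Sobolev identity needs no vector-valued multiplier theorem, and no derivative of a symbol is computed.
\end{itemize}
Beyond elementary Fourier analysis we quote three classical results, all of which are also used in \cite{SUV}: the Fefferman-Stein inequality, Khintchine's inequality, and the product Littlewood-Paley theorem in $L_p$. One supplementary criterion in \cite{SUV}, concerning Haar coefficients of arbitrary distributions, is false without an a priori assumption. We prove a corrected form and give a counterexample in Remark~\ref{counter}.

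The individual devices have a history. As in \cite{SUV}, the framework is the almost diagonal method of Frazier and Jawerth \cite{FJ90}. The inequality \eqref{mean} and the splitting $|g|=|g|^{1-r}|g|^r$ go back to Peetre \cite{Pe75} and Str\"omberg and Torchinsky \cite{StTo}. We use them in the form of the ``$r$-trick'' of Diening, H\"ast\"o and Roudenko \cite{DHR}. For step functions, Lemma~\ref{key} is a version of lemmas in \cite{FJ90,Ky03}. The Haar argument exploits the concentration near jumps, as do \cite{Tr10,GSU,SUV}. Domination of product multipliers by maximal functions is standard, see e.g.\ \cite{NS}. The lifting in Section~6 and the reduction to one variable in Section~7 follow the plan of \cite{SUV}. Our contribution is the arrangement that makes the remaining machinery unnecessary.

The {\bf structure} is as follows. Section~2 recalls the classical spaces and proves the pointwise estimate, and Section~3 introduces the hyperbolic spaces. Sections~4 and~5 treat regular wavelets and the Haar system. Section~6 proves \eqref{main}, and Section~7 excludes all other coincidences. Theorem numbers from \cite{SUV} refer to the arXiv version of December 2019.

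We use the following {\bf notation}. For $n,m\in\R^d$ put $|n|=\sum_i|n_i|$ and $2^nx=(2^{n_i}x_i)_i$. The minimum $n\wedge m$, the quotient $n/m$ and the relation $n\le m$ are taken coordinatewise. We write $a(D)f=\cF^{-1}[a\cF f]$ and call $\supp\cF f$ the spectrum of $f$. The pairing $\langle f,g\rangle$ extends $\int f\bar g$, and $p'$ is the conjugate exponent. Throughout, $s\in\R$, $\alpha\in(0,\infty)^d$ with $|\alpha|=d$, $A\in\{B,F\}$, and $0<p,q\le\infty$, with $p<\infty$ if $A=F$. We set
$$
p_*=\begin{cases}p,&A=B,\\ \min\{p,q\},&A=F,\end{cases}\qquad
\sigma=\max\Big\{\frac1{p_*}-1,0\Big\},\qquad \tau=\frac{|s|}{\min_i\alpha_i}\,.
$$
Constants in $\lesssim$ and $\asymp$ may depend on fixed parameters and generating functions, but not on scales or positions.

\section{Classical spaces and maximal estimates}

\subsection{Anisotropic spaces}

Let $\varphi_0\in\cS(\R^d)$ be equal to $1$ on $[-1,1]^d$ and supported in $\prod_i[-2^{\alpha_i},2^{\alpha_i}]$. Put $\varphi_\nu=\varphi_0(2^{-\nu\alpha}\cdot)-\varphi_0(2^{-(\nu-1)\alpha}\cdot)$ for $\nu\in\N$, and $\Delta^\alpha_\nu=\varphi_\nu(D)$. On $\supp\varphi_\nu$ we have
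$$
[\xi]:=\max\{1,|\xi_1|^{1/\alpha_1},\dots,|\xi_d|^{1/\alpha_d}\}\asymp2^\nu .
$$

\begin{definition}
The spaces $B^{s,\alpha}_{p,q}$ and $F^{s,\alpha}_{p,q}$ consist of those $f\in\cS'(\R^d)$ for which $(2^{\nu s}\Delta^\alpha_\nu f)_{\nu\ge0}$ lies in $\ell_q(L_p)$ and $L_p(\ell_q)$, respectively, with the induced quasi-norms. For $1<p<\infty$ the space $W^{s,\alpha}_p$ is defined by the norm $\|\mu^s(D)f\|_p$, where $\mu(\xi)=\sum_i(1+\xi_i^2)^{1/(2\alpha_i)}$.
\end{definition}

\subsection{A pointwise maximal estimate}

Let $\cM$ be the composition of the $d$ one-dimensional Hardy-Littlewood maximal operators, and $\cM_tg=(\cM|g|^t)^{1/t}$. The Fefferman-Stein inequality \cite{FS71}, applied in each variable, says that $\cM_t$ is bounded on $L_p(\ell_q)$ if $0<t<\min\{p,q\}$ and $p<\infty$. It is bounded on $L_p$ if $0<t<p\le\infty$.

Given $0<r\le1$ and $n\in[0,\infty)^d$, put
$$
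\rho_n(x)=\prod_{i=1}^d(1+2^{n_i}|x_i|),\qquad \eta_n=2^{|n|}\rho_n^{-2},\qquad \omega_n=2^{|n|}\rho_n^{-2/r}\le\eta_n .
$$
Then $\rho_n(x+y)\le\rho_n(x)\rho_n(y)$. As $\eta_n$ is a product of even integrable functions decreasing on $[0,\infty)$, we have $\eta_n*|g|\lesssim\cM g$. In particular, for $g$ of polynomial growth,
\begin{equation}\label{mult}
|a(D)g|\lesssim\omega_n*|g|\lesssim\cM g\qquad\text{if $a(2^n\cdot)$ stays in a bounded subset of $\cS$.}
\end{equation}
This applies to $a=\varphi_\nu$ with $n=\nu\alpha$.

For $j\in\N_0^d$ and $k\in\Z^d$ let $Q_{j,k}=\prod_i2^{-\max\{j_i-1,0\}}[k_i,k_i+1)$, with characteristic function $\chi_{j,k}$. Its measure is at least $2^{-|j|}$. We say that $g$ \emph{has resolution} $m\in[0,\infty)^d$ if either $g\in\cS'$ has spectrum in $\prod_i[-2^{m_i+1},2^{m_i+1}]$, or $m\in\N_0^d$ and $g$ is constant on each $Q_{m,k}$.

\begin{lemma}\label{key}
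Let $0<r\le1$, let $g$ have resolution $m$, and let $0\le n\le m$. Then
\begin{align}
|g|^r&\lesssim\eta_m*|g|^r,\label{mean}\\
\omega_n*|g|&\lesssim2^{(1/r-1)|m-n|}\cM_rg\,.\label{keyest}
\end{align}
\end{lemma}

\begin{proof}
For a step function, \eqref{mean} follows by integrating only over the rectangle that contains the given point. In the band-limited case, dilate so that $m=0$, and fix a band-limited $\phi\in\cS$ with $\phi(0)=1$. The Schwartz function $u=g\,\phi(\cdot-y)$ has spectrum in a fixed compact set, so $\|u\|_\infty\lesssim\|u\|_1\le\|u\|_\infty^{1-r}\|u\|_r^r$. Hence $|g(y)|^r\le\|u\|_\infty^r\lesssim\|u\|_r^r\lesssim(\eta_0*|g|^r)(y)$.

Now let $E=\eta_n*|g|^r$. From \eqref{mean} and $\eta_m\le2^{|m-n|}\eta_n$ we get
$$
|g(y)|^r\lesssim2^{|m-n|}E(y)\le2^{|m-n|}\rho_n(x-y)^2E(x).
$$
Use this for the first factor of $|g|=|g|^{1-r}|g|^r$. Since $\omega_n\rho_n^{2/r-2}=\eta_n$,
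$$
(\omega_n*|g|)(x)\lesssim\big(2^{|m-n|}E(x)\big)^{1/r-1}\int\eta_n(x-y)|g(y)|^r\,dy=2^{(1/r-1)|m-n|}E(x)^{1/r},
$$
and $E^{1/r}\lesssim\cM_rg$.
\end{proof}

\section{Hyperbolic spaces}

Let $\theta_0\in\cS(\R)$ be real, even, equal to $1$ on $[-\frac54,\frac54]$ and supported in $[-\frac32,\frac32]$. Put $\theta_l=\theta_0(2^{-l}\cdot)-\theta_0(2^{1-l}\cdot)$ for $l\in\N$. For $m\in\N_0^d$ let
$$
\theta_m=\theta_{m_1}\otimes\cdots\otimes\theta_{m_d},\qquad\theta_m^+=\sum_{\|m'-m\|_\infty\le1}\theta_{m'},\qquad\Delta_m=\theta_m(D),\qquad\Delta_m^+=\theta_m^+(D).
$$
Then $\Delta_m^+\Delta_m=\Delta_m$, and $\Delta_mf$ has resolution $m$. The weights $w_m=2^{s\|m/\alpha\|_\infty}$ satisfy
\begin{equation}\label{weight}
w_0=1,\qquad w_j\le2^{\tau|j-m|}w_m .
\end{equation}

\begin{definition}
For a family $G=(G_m)_{m\in\N_0^d}$ of functions, let $\|G\|_X$ be the quasi-norm of $(w_mG_m)_m$ in $\ell_q(L_p)$ if $A=B$, and in $L_p(\ell_q)$ if $A=F$. The space $\tA=\tA^{s,\alpha}_{p,q}$ consists of all $f\in\cS'(\R^d)$ with $\|f\|_{\tA}:=\|(\Delta_mf)_m\|_X<\infty$.
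\end{definition}

These are the spaces of \cite{SUV}. As usual, other generators $\theta_0$ give equivalent quasi-norms.

\begin{lemma}\label{sum}
If $0<t<p_*$ and $\delta>\tau$, then
$\big\|\big(\sum_m2^{-\delta|j-m|}\cM_tG_m\big)_j\big\|_X\lesssim\|G\|_X$.
\end{lemma}

\begin{proof}
The operator $\cM_t$ is bounded on $X$. By \eqref{weight}, shifting the index by $\ell\in\Z^d$ has norm at most $2^{\tau|\ell|}$ on $X$. Finally, $\|\cdot\|_X^u$ is subadditive for $u=\min\{1,p,q\}$, and $\sum_\ell2^{-u(\delta-\tau)|\ell|}<\infty$.
\end{proof}

\begin{lemma}\label{emb}
For $f\in\tA$ we have $\|\Delta_mf\|_\infty\lesssim2^{(1/p+\tau)|m|}\|f\|_{\tA}$. Moreover, $|\langle f,\phi\rangle|\le C(\phi)\|f\|_{\tA}$ for a continuous seminorm $C$ on $\cS$.
\end{lemma}

\begin{proof}
H\"older's inequality in \eqref{mean}, with $r=\min\{1,p\}$, gives $\|\Delta_mf\|_\infty\lesssim2^{|m|/p}\|\Delta_mf\|_p$. Also $\|\Delta_mf\|_p\le2^{\tau|m|}\|f\|_{\tA}$. For the second claim, write $\langle f,\phi\rangle=\sum_m\langle\Delta_mf,\Delta_m^+\phi\rangle$ and recall that $\sum_m2^{N|m|}\|\Delta_m^+\phi\|_1$ is a continuous seminorm on $\cS$ for each $N$.
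\end{proof}

\section{Characterization by hyperbolic wavelets}

Given functions $\psi_0,\psi$ on $\R$, put $\psi_{0,k}=\psi_0(\cdot-k)$ and $\psi_{j,k}=2^{-1/2}\psi(2^{j-1}\cdot-k)$ for $j\in\N$, $k\in\Z$. We assume that the $2^{j/2}\psi_{j,k}$ form an orthonormal basis of $L_2(\R)$. The regularity conditions of \cite{SUV} are the following.
\begin{itemize}
\item[(K)] $\psi_0,\psi\in C^K(\R)$, and their derivatives of orders $0,\dots,K$ are rapidly decreasing.
\item[(L)] $\int x^b\psi(x)\,dx=0$ for all integers $0\le b<L$.
\end{itemize}
For $j\in\N_0^d$ and $k\in\Z^d$, let $\psi_{j,k}$ be the tensor product of the $\psi_{j_i,k_i}$.

\begin{lemma}\label{kernel}
Let $0<r\le1$, and let $\kappa$ be an integer with $0\le\kappa\le\min\{K,L\}$. Then
$$
2^{|j|}|\Delta_m\psi_{j,k}(x)|\lesssim2^{-\kappa|j-m|}\,\omega_{j\wedge m}(x-y),\qquad x\in\R^d,\ y\in Q_{j,k},
$$
and the same holds for $\Delta_m^+$. For $\kappa=0$ it suffices that $\psi_0,\psi$ are bounded and rapidly decreasing.
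\end{lemma}

\begin{proof}
Both sides are tensor products, so let $d=1$. Write $a_{(n)}=2^na(2^n\cdot)$, and put $n=\min\{j,m\}$, $l=\max\{j,m\}$. Then $2^j(\Delta_m\psi_{j,k})(\cdot+y)=a_{(n)}*b_{(l)}$. One of the functions $a,b$ is a fixed Schwartz function generating $\Delta_m$. The other is $\psi_0(\cdot+t)$ or $2^{-1/2}\psi(\cdot/2+t)$ with $0\le t<1$.

If $l>n$, then $l\ge1$, so $b$ has $\kappa$ vanishing moments. Thus $b=c^{(\kappa)}$ with $c$ rapidly decreasing, uniformly in $t$, and
\begin{equation}\label{parts}
a_{(n)}*b_{(l)}=2^{-\kappa(l-n)}\,(a^{(\kappa)})_{(n)}*c_{(l)} .
\end{equation}
It remains to note that $\rho_n(x)\le\rho_n(x-z)\rho_l(z)$ implies
$$|u_{(n)}*v_{(l)}|\le\|\rho_0^{2/r}u\|_\infty\,\|\rho_0^{2/r}v\|_1\,\omega_n$$
for rapidly decreasing $u,v$. This also covers $l=n$. Summing over neighbouring $m$ gives the claim for $\Delta_m^+$.
\end{proof}

\begin{definition}
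For a sequence $\lambda=(\lambda_{j,k})$ put $\lambda_j=\sum_k\lambda_{j,k}\chi_{j,k}$. The space $\ta=\ta^{s,\alpha}_{p,q}$ is defined by the quasi-norm $\|\lambda\|_{\ta}=\|(\lambda_j)_j\|_X$. The coefficients of a distribution $f$ are
\begin{equation}\label{coeff}
\lambda_{j,k}(f)=2^{|j|}\langle f,\psi_{j,k}\rangle:=2^{|j|}\sum_m\langle\Delta_mf,\psi_{j,k}\rangle .
\end{equation}
\end{definition}

\begin{remark}\rm
Since $\langle\Delta_mf,\psi_{j,k}\rangle=\langle\Delta_mf,\Delta_m^+\psi_{j,k}\rangle$, this is the pairing of \cite[Rem.~4.2]{SUV}. For $f\in L_2$ it is the inner product. The rectangles in \cite{SUV} are $\prod_i2^{-j_i}[k_i,k_i+1)$, which give an equivalent sequence quasi-norm. Indeed, split $\N_0^d$ into $2^d$ classes according to which $j_i$ vanish. On each class the two conventions differ by one fixed dilation.
\end{remark}

The next statement is \cite[Thm.~4.2 and Rem.~4.1]{SUV}.

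\begin{theorem}\label{wav}
Assume {\rm(K)} and {\rm(L)} with $K,L>\sigma+\tau$. A distribution $f$ belongs to $\tA^{s,\alpha}_{p,q}$ if and only if $f=\sum_{j,k}\lambda_{j,k}\psi_{j,k}$ in $\cS'$ for some $\lambda\in\ta^{s,\alpha}_{p,q}$. In that case the convergence is unconditional, $\lambda=\lambda(f)$, and $\|f\|_{\tA}\asymp\|\lambda(f)\|_{\ta}$. If $p,q<\infty$, then $(\psi_{j,k})$ is an unconditional basis of $\tA^{s,\alpha}_{p,q}$.
\end{theorem}

\begin{proof}
{\em Step 1: Two estimates.} We claim that
\begin{equation}\label{syn}
\Big\|\Big(\sum_{j,k}|\lambda_{j,k}\Delta_m\psi_{j,k}|\Big)_m\Big\|_X\lesssim\|\lambda\|_{\ta}\,,
\end{equation}
and that for some $t<p_*$ and $\delta>\tau$,
\begin{equation}\label{ana}
2^{|j|}|\langle\Delta_mf,\psi_{j,k}\rangle|\lesssim2^{-\delta|j-m|}\cM_t\Delta_mf(y),\qquad y\in Q_{j,k}.
\end{equation}
Let $\kappa=\min\{K,L\}$. By hypothesis there is $r\le1$ with $r<p_*$ and $\delta:=\kappa-(1/r-1)>\tau$. Apply Lemma~\ref{kernel}, averaged over $y\in Q_{j,k}$ in the first line below and with $\Delta_m^+$ in the second. Then apply \eqref{keyest} with $n=j\wedge m$:
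\begin{alignat*}{2}
\sum_k|\lambda_{j,k}\Delta_m\psi_{j,k}|&\lesssim2^{-\kappa|j-m|}\,\omega_{j\wedge m}*|\lambda_j|&&\lesssim2^{-\delta|j-m|}\cM_r\lambda_j,\\
2^{|j|}|\langle\Delta_mf,\psi_{j,k}\rangle|&\lesssim2^{-\kappa|j-m|}\,(\omega_{j\wedge m}*|\Delta_mf|)(y)&&\lesssim2^{-\delta|j-m|}\cM_r\Delta_mf(y).
\end{alignat*}
The second line is \eqref{ana}. The first line and Lemma~\ref{sum} give \eqref{syn}.

From now on we use only \eqref{syn}, \eqref{ana}, the orthonormal basis property, the decay of $\psi_0$ and $\psi$, and $\int\psi=0$.

{\em Step 2: Synthesis.} Let $\lambda\in\ta$. By \eqref{syn}, all finite sums $\sum\varepsilon_{j,k}\lambda_{j,k}\psi_{j,k}$ with $|\varepsilon_{j,k}|=1$ have quasi-norm $\lesssim\|\lambda\|_{\ta}$. Choosing the $\varepsilon_{j,k}$ suitably in Lemma~\ref{emb} gives
\begin{equation}\label{abs}
\sum_{j,k}|\lambda_{j,k}\langle\psi_{j,k},\phi\rangle|\lesssim C(\phi)\|\lambda\|_{\ta},\qquad\phi\in\cS .
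\end{equation}
So $T\lambda=\sum\lambda_{j,k}\psi_{j,k}$ converges unconditionally in $\cS'$. In particular $\Delta_mT\lambda=\sum\lambda_{j,k}\Delta_m\psi_{j,k}$ pointwise, and \eqref{syn} yields $\|T\lambda\|_{\tA}\lesssim\|\lambda\|_{\ta}$. If $p,q<\infty$, the tails of $\lambda$ in any ordering tend to $0$ in $\ta$ by dominated convergence. The series then converges unconditionally in $\tA$.

{\em Step 3: Analysis and uniqueness.} For $f\in\tA$ put $\lambda^*_{j,k}(f)=2^{|j|}\sum_m|\langle\Delta_mf,\psi_{j,k}\rangle|$. By \eqref{ana} and Lemma~\ref{sum},
$$
\|\lambda(f)\|_{\ta}\le\|\lambda^*(f)\|_{\ta}\lesssim\|f\|_{\tA}\,.
$$
Taking the $L_p(Q_{j,k})$ quasi-norm in \eqref{ana} shows $|\langle\Delta_mf,\psi_{j,k}\rangle|\le C_j2^{-(\delta-\tau)|m|}\|f\|_{\tA}$. Thus the series \eqref{coeff} converges uniformly on bounded subsets of $\tA$.

Let $f_N$ be the partial sums of $f=T\lambda$, $\lambda\in\ta$. They are bounded in $\tA$, and for each $m$ we have $\Delta_mf_N\to\Delta_mf$ pointwise and boundedly, by Lemma~\ref{emb}. Hence $\lambda_{j,k}(f_N)\to\lambda_{j,k}(f)$. By orthogonality, $\lambda_{j,k}(f_N)=\lambda_{j,k}$ for large $N$. Therefore $\lambda(T\lambda)=\lambda$.

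{\em Step 4: Reconstruction.} Let $f\in\tA$ and $\phi\in\cS$. The primitive $\Psi$ of $\psi$ that vanishes at $-\infty$ is rapidly decreasing, so $\sum_k|\Psi(\cdot-k)|$ and $\sum_k|\psi_0(\cdot-k)|$ are bounded. One integration by parts in each variable with $j_i\ge1$ gives
\begin{equation}\label{test}
\sum_k|\langle\phi,\psi_{j,k}\rangle|\le C_\phi2^{-|j|}.
\end{equation}
Since $2^{|j|}\|\psi_{j,k}\|_1\lesssim1$, the $L_2$ expansion of $\phi$ also converges in $L_1$. It may therefore be paired termwise with the bounded function $\Delta_mf$, and
$$
\langle f,\phi\rangle=\sum_m\langle\Delta_mf,\phi\rangle=\sum_m\sum_{j,k}2^{|j|}\langle\Delta_mf,\psi_{j,k}\rangle\langle\psi_{j,k},\phi\rangle=\sum_{j,k}\lambda_{j,k}(f)\langle\psi_{j,k},\phi\rangle .
$$
The interchange of sums is justified by \eqref{abs} for the sequence $\lambda^*(f)$. Thus $f=T\lambda(f)$. So $T:\ta\to\tA$ is an isomorphism with inverse $f\mapsto\lambda(f)$, and all assertions follow.
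\end{proof}

\section{Characterization by the hyperbolic Haar system}

Now let $\psi_0=\mathbf 1_{[0,1)}$ and $\psi=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$, and write $h_{j,k}$ for $\psi_{j,k}$. The following corresponds to \cite[Thm.~5.4 and Rem.~5.1]{SUV}.

\begin{theorem}\label{haar}
Let $1<p,q<\infty$. Assume $\tau<\min\{\frac1p,\frac1{p'}\}$, and if $A=F$ also $\tau<\min\{\frac1q,\frac1{q'}\}$.
\begin{enumerate}
\item[{\rm(i)}] All conclusions of Theorem~\ref{wav} hold for the Haar system.
\item[{\rm(ii)}] Let $f\in\cS'$ satisfy $\sup_m2^{-\beta|m|}\|\Delta_mf\|_\infty<\infty$ for some $0\le\beta<1$, as every element of $\tA$ does. Then $\lambda(f)$ is defined, and $f\in\tA$ if and only if $\lambda(f)\in\ta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be $2^{|j|}|\Delta_mh_{j,k}|$ or $2^{|j|}|\Delta_m^+h_{j,k}|$. For $y\in Q_{j,k}$,
\begin{equation}\label{H}
H\lesssim\eta_{j\wedge m}(\cdot-y),\qquad\|H\|_1\lesssim2^{-|j-m|}.
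\end{equation}
The first bound is Lemma~\ref{kernel} with $\kappa=0$ and $r=1$. The second follows in each variable from \eqref{parts} with $\kappa=1$, where $a'$ is now a measure of bounded total variation. For $t>1$ and any measurable $g$, H\"older's inequality gives
\begin{equation}\label{holder}
\int|g|H\le\Big(\int|g|^tH\Big)^{1/t}\|H\|_1^{1/t'}\lesssim2^{-|j-m|/t'}\cM_tg(y),\qquad y\in Q_{j,k}.
\end{equation}

Let $X'$ be defined like $X$, with $(p',q',-s)$ in place of $(p,q,s)$. The hypothesis says precisely that $\tau<1-1/p_*$ holds both for $X$ and for $X'$. Choosing $t$ just below the exponent $p_*$ of $X$, we get \eqref{ana} with $\delta=1/t'$. Next choose $t$ just below the exponent $p_*$ of $X'$, and let $U_m\ge0$. Averaging \eqref{holder} over $Q_{j,k}$ and applying Lemma~\ref{sum} in $X'$ gives
$$
\sum_m\int U_m\sum_{j,k}|\lambda_{j,k}\Delta_mh_{j,k}|\lesssim\sum_j\int|\lambda_j|\sum_m2^{-|j-m|/t'}\cM_tU_m\lesssim\|\lambda\|_{\ta}\|U\|_{X'} .
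$$
The supremum over $\|U\|_{X'}\le1$ yields \eqref{syn}. Steps 2--4 above now prove (i).

Elements of $\tA$ satisfy the assumption of (ii) by Lemma~\ref{emb}, since $1/p+\tau<1$. Under that assumption, \eqref{H} gives $\lambda^*_{j,k}(f)\lesssim\sum_m2^{\beta|m|-|j-m|}\lesssim2^{\beta|j|}$. Together with \eqref{test}, this again justifies the interchange in Step~4. So $f=\sum\lambda_{j,k}(f)h_{j,k}$ in $\cS'$, and (ii) follows from (i).
\end{proof}

\begin{remark}\label{counter}\rm
In \cite[Thms.~5.4, 6.3]{SUV} criterion (ii) is stated for every $f\in\cS'$ whose coefficients are defined. Some restriction is necessary. Let $f$ be the derivative $\partial_1$ of the Dirac measure at $(\frac13,\dots,\frac13)$. Every Haar function is constant near this point, so the series \eqref{coeff} converges absolutely to $0$ for all $j,k$. Thus $\lambda(f)=0$, whereas $f\ne0$, and hence $f\notin\tA$ by (i).
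\end{remark}

\section{The two scales in the Sobolev range}

We use the product Littlewood-Paley theorem \cite[1.5.6]{Ni75}, \cite[Thm.~2.3.1]{ST87}: for $1<p<\infty$ and $g\in\cS'$,
\begin{equation}\label{LP}
\|g\|_p\asymp\Big\|\Big(\sum_m|\Delta_mg|^2\Big)^{1/2}\Big\|_p\,,
\end{equation}
where $\|g\|_p=\infty$ if $g\notin L_p$. The next result contains \cite[Thm.~6.1]{SUV}. Its two equalities are proved independently, so no property of anisotropic spaces is presupposed.

\begin{theorem}\label{coinc}
For $1<p<\infty$ we have $W^{s,\alpha}_p=\tF^{s,\alpha}_{p,2}=F^{s,\alpha}_{p,2}$, with equivalent norms.
\end{theorem}

\begin{proof}
{\em Step 1: The first equality.} Put $\varepsilon_i=2^{-m_i}$ and $t_i=2^{m_i/\alpha_i-\|m/\alpha\|_\infty}$. Then
$$
w_m^{-1}\mu(2^m\zeta)^s=\Big(\sum_it_i(\varepsilon_i^2+\zeta_i^2)^{1/(2\alpha_i)}\Big)^s .
$$
If $2^m\zeta\in\supp\theta_m^+$, then $(t,\varepsilon,\zeta)$ lies in the fixed compact set given by $t\in[0,1]^d$, $\max_it_i=1$ and $\frac1{16}\le\varepsilon_i^2+\zeta_i^2\le16$. Near this set the right-hand side is a smooth positive function of $(t,\varepsilon,\zeta)$. So it and its reciprocal have bounded derivatives of every order there. Also, there are only finitely many different functions $\theta_m^+(2^m\cdot)$. Hence \eqref{mult} applies, with $n=m$, to $w_m^{-1}\mu^s\theta_m^+$ and to $w_m\mu^{-s}\theta_m^+$. For $g=\mu^s(D)f$ this gives
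$$
|\Delta_mg|\lesssim w_m\cM\Delta_mf,\qquad w_m|\Delta_mf|\lesssim\cM\Delta_mg .
$$
Take $L_p(\ell_2)$ norms and use the Fefferman-Stein inequality and \eqref{LP}.

{\em Step 2: The second equality.} Let $g_\nu=2^{\nu s}\Delta^\alpha_\nu f$. Apply \eqref{LP} to finite sums $\sum\pm g_\nu$ and average the $p$-th powers over the signs. Khintchine's inequality, for scalar and for $\ell_2$-valued coefficients, gives
$$
\|f\|_{F^{s,\alpha}_{p,2}}\asymp\Big\|\Big(\sum_m\sum_\nu|\Delta_mg_\nu|^2\Big)^{1/2}\Big\|_p\,.
$$
(Both sides are infinite if some $g_\nu\notin L_p$.) On $\supp\theta_m$ we have $[\xi]\asymp2^{\|m/\alpha\|_\infty}$. So $\Delta_m\Delta_\nu^\alpha=0$ unless $\nu$ is within a bounded distance of $\|m/\alpha\|_\infty$, in which case $2^{\nu s}\asymp w_m$. From $\sum_\nu\varphi_\nu=1$ and \eqref{mult} we obtain
$$
w_m|\Delta_mf|\lesssim\Big(\sum_\nu|\Delta_mg_\nu|^2\Big)^{1/2}\lesssim w_m\cM\Delta_mf .
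$$
Again take $L_p(\ell_2)$ norms.
\end{proof}

For $A=F$, $1<p<\infty$ and $q=2$ we have $\sigma=0$ and $\min\{\frac1p,\frac1{p'}\}\le\frac12$. Theorems~\ref{wav}, \ref{haar} and \ref{coinc} therefore give the main result, \cite[Thms.~6.2, 6.3]{SUV}.

\begin{theorem}
Let $1<p<\infty$. Assume either {\rm(K)} and {\rm(L)} with $K,L>\tau$, or that $(\psi_{j,k})$ is the Haar system and $\tau<\min\{\frac1p,\frac1{p'}\}$. Then $(\psi_{j,k})$ is an unconditional basis of $W^{s,\alpha}_p(\R^d)$. This space consists exactly of the $\cS'$-sums $\sum\lambda_{j,k}\psi_{j,k}$ with $\lambda\in\tilde f^{s,\alpha}_{p,2}$. The coefficients are given by \eqref{coeff}, and \eqref{main} holds. In the Haar case, the criterion of Theorem~\ref{haar}{\rm(ii)} applies as well.
\end{theorem}

\section{The two scales outside the Sobolev range}

For $d=1$ the two scales are the same. For $d\ge2$ we recover \cite[Thm.~7.1]{SUV}.

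\begin{theorem}
Let $d\ge2$. Then $A^{s,\alpha}_{p,q}=\tA^{s,\alpha}_{p,q}$ if and only if either $A=F$, $1<p<\infty$, $q=2$, or $A=B$, $p=q=2$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{coinc} and $\ell_2(L_2)=L_2(\ell_2)$. Conversely, suppose the spaces are equal. By the closed graph theorem their quasi-norms are equivalent. Fix $\phi\in\cS(\R)$ with $\phi(0)=1$ and spectrum in $[-\frac12,\frac12]$. For $l\ge1$, the function $e^{i2^lx}\phi(x)$ and its translates are fixed by $\theta_l(D)$ and annihilated by all other $\theta_{l'}(D)$.

{\em Step 1: Reduction to one variable.} For band-limited $u\in\cS(\R)$, let $\|u\|_0$ be the quasi-norm of $(\theta_l(D)u)_{l\ge0}$ in $\ell_q(L_p)$ if $A=B$, and in $L_p(\ell_q)$ if $A=F$. Put
$$
f_n(x)=e^{i2^nx_1}\phi(x_1)\,u(x_2)\,\phi(x_3)\cdots\phi(x_d),
$$
with $n$ large depending on $u$. The nonzero blocks $\Delta_mf_n$ have $m=(n,l,0,\dots,0)$ with $l$ bounded in terms of $u$, so $w_m=2^{ns/\alpha_1}$. Thus $\|f_n\|_{\tA}\asymp2^{ns/\alpha_1}\|u\|_0$.

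On the spectrum of $f_n$ we have $[\xi]\asymp2^{n/\alpha_1}$, so $\Delta^\alpha_\nu f_n=0$ unless $\nu$ is within a bounded distance of $n/\alpha_1$. These blocks add up to $f_n$. By \eqref{mult} and \eqref{keyest} with $r<p$, each has $L_p$ quasi-norm $\lesssim\|f_n\|_p$. Thus $\|f_n\|_{A^{s,\alpha}_{p,q}}\asymp2^{ns/\alpha_1}\|u\|_p$. All constants are independent of $u$, and hence $\|u\|_0\asymp\|u\|_p$.

{\em Step 2: Test functions.} For $u=\phi\sum_{l=1}^N\pm e^{i2^lx}$ we have $\|u\|_0=N^{1/q}\|\phi\|_p$. If $p<\infty$, the mean of $\|u\|_p^p$ over the signs is $\asymp N^{p/2}$ by Khintchine's inequality, so $q=2$. If $p=\infty$, taking all signs positive gives $q=1$.

Let $A=B$ and $u=\sum_{l=1}^Ne^{i2^lx}\phi(x-lR)$. Then $\|u\|_0=N^{1/q}\|\phi\|_p$, while $\|u\|_p\to N^{1/p}\|\phi\|_p$ as $R\to\infty$. So $p=q$, which leaves only $p=q=2$.

Let $A=F$, $p\le1$, and $u=\cF^{-1}[\theta_0(2^{-N}\cdot)]$, so that $\|u\|_p^p\asymp2^{N(p-1)}$. For $1\le l<N$ we have $\theta_l(D)u=2^l\Theta(2^l\cdot)$ with a fixed nonzero entire function $\Theta$. Integration over the disjoint intervals $2^{-l}[1,2)$ gives
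$$
\|u\|_0^p\gtrsim\sum_{l=1}^{N-1}2^{l(p-1)}\gtrsim(N-1)\|u\|_p^p .
$$
This contradicts Step~1 for large $N$, so $p>1$.
\end{proof}

\end{document}
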